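\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\BC{\mathbb C}
\def\BP{\mathbb P}
\def\BN{\mathbb N}
\def\hs{\hat\sigma}
\def\hR{\hat{\mathcal R}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Degrees of rigidity varieties and Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesmundo, Hauenstein, Ikenmeyer and Landsberg gave a formula for the degrees of varieties associated to matrix rigidity. Its proof depends on Aluffi's computation of certain Segre classes. We (i) prove the formula directly, with a Schur complement in place of that computation, (ii) prove that it bounds the degree of every irreducible component, and (iii) rewrite it as a sum over standard Young tableaux with nonnegative terms.
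\end{abstract}

\maketitle

\section{Introduction}

How complicated must a polynomial be if it is to certify that a matrix is rigid? The {\it $r$-rigidity} of an $n\times n$ matrix is the least number of entries that must be altered to bring its rank down to $r$ or less. Valiant \cite{Va} showed that high rigidity forces a super-linear size on linear circuits of logarithmic depth. Following \cite{KLPS}, the paper \cite{GHIL} studies the equations of the non-rigid matrices. Since an irreducible variety of degree $d$ is cut out as a set by polynomials of degree at most $d$, one wants to know the degrees of the varieties involved. This article gives a short proof of the degree theorem of \cite{GHIL}.

The theorem is stated in \S\ref{results}. After some preparation in \S\ref{geom}, we prove it in \S\ref{degrees} when at most $n$ entries are altered. For more than $n$ entries it asserts only an upper bound, which is proved in \S\ref{many}. An example is worked out in \S\ref{example}.

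\subsection{The varieties}
Let $\hs_r=\hs_{r,n}\subset Mat_n$ be the variety of complex $n\times n$ matrices of rank at most $r$. For a set $S$ of $s$ entries, let $L^S$ be the space of matrices supported on $S$, and put
\[
X_S=\overline{\hs_r+L^S},\qquad \hR[n,r,s]=\bigcup_{|S|=s}X_S .
\]
Thus $X_S$ is the affine cone over the join of $\BP\hs_r$ and $\BP L^S$, and $\hR[n,r,s]$ is the closure of the set of matrices of $r$-rigidity at most $s$. We call $S$ {\it scattered} if its entries lie in distinct rows and distinct columns. Up to permutations of the rows and columns, a scattered set consists of the first $s$ diagonal entries. In particular it has $s\le n$.

\subsection{Notation and conventions}
Throughout,
\[
0\le r<n,\qquad k=n-r,\qquad 0\le s<k^2,\qquad u=k^2-s.
\]
The codimension of $\hs_r$ is $k^2$. The condition $s<k^2$ says that $\hR[n,r,s]$ is not the whole space. The entry in row $i$ and column $j$ is $x^i_j$, and $E^i_j$ is the corresponding matrix unit. A property holds for a {\it general} point if it holds on a dense Zariski open set. We set $\binom ab=0$ for all integers $a<b$.

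Write $d_{n,r}=\deg\hs_{r,n}$, with $d_{n,0}=1$ and $d_{n,r}=0$ for $r<0$. Write $d_{n,r,s}=\deg X_S$ for a scattered set $S$ of size $s$. With $B(k)=\prod_{i=0}^{k-1}i!$, the classical degree formula \cite[Ex.~14.4.14]{Fu} reads
\begin{equation}\label{classical}
d_{n,n-k}=\frac{B(k)^2}{B(2k)}\,q(n),\qquad q(x)=\prod_{i,j=1}^k(x+i-j).
\end{equation}
With our conventions it holds for all $n\ge0$, because $q$ vanishes at $0,\dots,k-1$.

\subsection{Previous work}
The plan of computing $d_{n,r,s}$ by projecting from one entry at a time is due to \cite[\S5.4]{GHIL}. Each projection lowers the degree by the multiplicity of the center. There the multiplicity is bounded from below by comparing the tangent cone of a join with the join of a tangent cone, and equality was originally a conjecture.

Aluffi \cite{Al} confirmed the conjecture indirectly, by computing the degrees in another way. He uses excess intersection theory, twisted Segre classes on a resolution of $\BP\hs_r$, and a product formula for splayed intersections. His method also applies to sets $S$ assembled from several other kinds of blocks. The proof in the final version of \cite{GHIL} invokes his result.

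The theorem of \cite{GHIL} also asserts that the same number bounds the degrees of all the other components. The argument printed there concerns scattered sets, and we do not know of a written proof for arbitrary $S$.

\subsection{Results}\label{results}
Set
\[
\Phi(n,r,s)=\sum_{m=0}^s(-1)^m\binom sm d_{n-m,r-m}.
\]
The following is \cite[Thm.~5.4.7]{GHIL}.

\begin{theorem}\label{main}\
\begin{enumerate}
\item If $S$ is scattered, then $X_S$ is an irreducible component of $\hR[n,r,s]$, and its degree is $\Phi(n,r,s)$.
\item Fix $k$ and $u$, and let $n\ge s=k^2-u$, so that scattered sets exist. Then this degree equals $(k^2)!\frac{B(k)^2}{B(2k)}\,p(n)$, where $p$ is a polynomial of degree $u$ with
\[
p(n)=\frac{n^u}{u!}-\frac{k^2-u}{2(u-1)!}\,n^{u-1}+O(n^{u-2}).
\]
\item Every irreducible component of $\hR[n,r,s]$ has degree at most $\Phi(n,r,s)$.
\end{enumerate}
\end{theorem}

The main point is Lemma \ref{schur}. It is classical that taking the Schur complement of an entry identifies $\hs_{r,n}$, locally, with the product of $\hs_{r-1,n-1}$ and a smooth factor. We observe that this operation commutes with altering entries outside the row and column of the pivot. The multiplicity in question can then be read off, and neither the comparison of tangent cones nor \cite{Al} is needed.

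When $r=0$, every $X_S$ is a linear space of dimension $s$ and $\Phi=1$, so (1) and (3) hold trivially.

\section{Geometry}\label{geom}

\subsection{Standard facts}
The multiplicity $\mult_zZ$ is the degree of the tangent cone scheme of $Z$ at $z$. It depends only on the local ring at $z$, and it is unchanged by taking a product with a smooth variety. At the vertex of an affine cone it equals the degree of the cone. We use two textbook facts.

\begin{proposition}\label{standard}\
\begin{enumerate}
\item \cite[Thm.~5.11]{Mu} Let $Z$ be an irreducible projective variety and let $z\in Z$. If the projection from $z$ is birational from $Z$ to its image, then the cone over $Z$ with vertex $z$ has degree $\deg Z-\mult_zZ$.
\item Let $Z\to Y$ be a morphism of irreducible varieties of the same dimension, with $Y$ smooth. Then no finite fiber has more points than a general fiber.
\end{enumerate}
\end{proposition}

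Assertion (2) holds because the map is open, in the classical topology, at each isolated point of a fiber \cite[(3.10)]{Mu}.

\subsection{Components and decompositions}
The next lemma is known from \cite{KLPS} and \cite[\S2.1]{GHIL}.

\begin{lemma}\label{components}
The irreducible components of $\hR[n,r,s]$ are the varieties $X_S$, $|S|=s$, that have codimension $u$.
\end{lemma}

\begin{proof}
Each $X_S$ is irreducible. Adjoining an entry to $S$ either leaves $X_S$ unchanged or lowers its codimension by one, and the latter happens for some entry unless $X_S=Mat_n$. So the codimension is at least $u$. If it exceeds $u$, then some entry of $S$ can be dropped without changing $X_S$. Replacing it by an entry that lowers the codimension shows that $X_S$ is not a component.
\end{proof}

A {\it decomposition} of a matrix $A$ is an expression $A=M+D$ with $M\in\hs_r$ and $D\in L^S$. If $X_S$ is a component, then $\dim X_S=\dim(\hs_r\times L^S)$. A general point of $X_S$ therefore has a finite number $e_S\ge1$ of decompositions.

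The following statement corresponds to \cite[Lemma~5.4.1]{GHIL}. We prove it by a tangency argument of the kind used for uniqueness of tensor decompositions, cf.\ \cite{CC}. The idea is that the tangent space to $X_S$ at $M+D$ determines the kernel of $M$.

\begin{lemma}\label{unique}
If $S$ is scattered, then $X_S$ has codimension $u$ and $e_S=1$.
\end{lemma}

\begin{proof}
Take $S=\{x^1_1,\dots,x^s_s\}$. For $M$ of rank $r$, let $U$ and $V$ be $n\times k$ matrices whose columns are bases of $\ker M^T$ and $\ker M$. Let $a_i,b_i\in\BC^k$ be the transposes of their $i$-th rows. The tangent space $T_M$ to $\hs_r$ is the kernel of the map $Z\mapsto U^TZV$, and this map sends $E^i_j$ to $a_ib_j^T$.

Call $M$ {\it good} if $a_1b_1^T,\dots,a_sb_s^T$ are linearly independent and there is an invertible $k\times k$ matrix $C$ with $\tr(Ca_ib_i^T)=0$ for $i\le s$. This is an open condition on $(U,V)$. It can be met with $C=\mathrm{Id}$, because the traceless matrices of rank one span the traceless matrices, a space of dimension $k^2-1\ge s$. Every pair $(U,V)$ of full rank comes from some $M$, so a general $M$ is good.

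For good $M$ we have $T_M\cap L^S=0$, so $X_S$ has codimension $u$. The matrices $M$ that are not good contribute a subset of $X_S$ of smaller dimension. Hence, if $A=M+D=M'+D'$ are decompositions of a general $A\in X_S$, then $M$ and $M'$ are good and
\[
T_M+L^S=T_AX_S=T_{M'}+L^S.
\]
The linear form $Z\mapsto\tr(VCU^TZ)$ vanishes on $T_M+L^S$, and therefore on $T_{M'}$. So $VCU^T=V'C'U'^T$ for some $C'$, where $U',V'$ belong to $M'$. Since $C$ is invertible, comparing column spaces gives $\ker M\subseteq\ker M'$. Thus $(D-D')V=(M'-M)V=0$. As $D-D'$ is diagonal and $b_1,\dots,b_s$ are nonzero, $D=D'$.
\end{proof}

\section{Degrees of the varieties $X_S$}\label{degrees}

\subsection{Scattered sets}
Let $r\ge1$ and $1\le s\le n$. Put $S'=\{x^2_2,\dots,x^s_s\}$ and $S=S'\cup\{x^1_1\}$.

\begin{lemma}\label{schur}
The multiplicity of $\BP X_{S'}$ at $[E^1_1]$ is $d_{n-1,r-1,s-1}$.
\end{lemma}

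\begin{proof}
Work in the affine chart $x^1_1=1$, and make the polynomial change of coordinates
\[
\begin{pmatrix}1&v\\ w&A\end{pmatrix}\longmapsto (v,\,w,\,A-wv)\in\BC^{n-1}\times\BC^{n-1}\times Mat_{n-1}.
\]
The matrix on the left has rank one more than its Schur complement $A-wv$. Adding $D\in L^{S'}$ to it does not affect the first row or column, and so simply adds $D$ to $A-wv$. Taking closures, we find that in this chart
\[
\BP X_{S'}\cong\BC^{2n-2}\times X',\qquad X'=\overline{\hs_{r-1,n-1}+L^{S'}}\subset Mat_{n-1},
\]
and $[E^1_1]$ corresponds to the origin. Since $X'$ is an affine cone, the multiplicity is $\mult_0X'=\deg X'=d_{n-1,r-1,s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemmas \ref{components} and \ref{unique}, $X_S$ is a component. By Lemma \ref{unique}, the composite of the dominant addition maps
\[
\hs_r\times L^{S'}\times\BC E^1_1\longrightarrow X_{S'}\times\BC E^1_1\longrightarrow X_S
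\]
is birational, so the second map is birational too. This says that the projection from $[E^1_1]$ is birational on $\BP X_{S'}$. Proposition \ref{standard}(1) and Lemma \ref{schur} now give
\begin{equation}\label{recursion}
d_{n,r,s}=d_{n,r,s-1}-d_{n-1,r-1,s-1}.
\end{equation}
By Pascal's rule $\Phi$ satisfies the same recursion. It agrees with $d_{n,r,s}$ when $s=0$ or $r=0$, so we conclude by induction on $s$.
\end{proof}

\begin{remark}
Summing \eqref{recursion} gives $d_{n,r,s}=d_{n,r,0}-\sum_{j=1}^sd_{n-1,r-1,s-j}$, the identity that \cite{GHIL} quotes from \cite{Al}.
\end{remark}

\subsection{Dependence on $n$}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\nabla g(x)=g(x)-g(x-1)$. For $n\ge s$, formula \eqref{classical} gives
\[
\Phi(n,n-k,s)=\frac{B(k)^2}{B(2k)}\,(\nabla^sq)(n).
\]
The roots of $q$ sum to zero, so $q(x)=x^{k^2}+O(x^{k^2-2})$. By Taylor's formula, $\nabla^s=(1-e^{-\partial})^s=\partial^s-\frac s2\partial^{s+1}+\cdots$ on polynomials, where $\partial=d/dx$. Therefore
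\[
(\nabla^sq)(n)=(k^2)!\Big(\frac{n^u}{u!}-\frac s2\cdot\frac{n^{u-1}}{(u-1)!}+O(n^{u-2})\Big).\qedhere
\]
\end{proof}

\subsection{The other components}
The diagonal has the largest degree because it is the general case: $s\le n$ general matrices of rank one become $E^1_1,\dots,E^s_s$ after changes of basis. Here is the formal argument.

\begin{proof}[Proof of Theorem \ref{main}(3) for $s\le n$]
Let $Y$ be the affine space of tuples $(A_0,\dots,A_u,v_1,w_1,\dots,v_s,w_s)$ with $A_j\in Mat_n$ and $v_i,w_i\in\BC^n$. Define $Z\subset Y\times\BC^u\times\BC^s$, with coordinates $t_j,y_i$ on the last two factors, by
\[
A_0+\sum_{j=1}^ut_jA_j-\sum_{i=1}^sy_i\,v_iw_i^T\in\hs_r .
\]
Solving for $A_0$ shows that $Z$ is the product of $\hs_r$ and an affine space. Its codimension is $k^2=u+s$, so $Z$ is irreducible and $\dim Z=\dim Y$.

Let $X_S$ be a component. Take the $v_iw_i^T$ to be the matrix units of $S$, and take the $A_j$ general. The fiber of $Z\to Y$ then consists of the decompositions of the points where a general affine $u$-plane meets $X_S$. It has $e_S\deg X_S$ points.

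The group $GL_n\times GL_n$ acts on $Y$, by left and right multiplication on matrices, and preserves the cardinality of the fibers. Since $s\le n$, it moves a general point of $Y$ to one with $v_iw_i^T=E^i_i$ for all $i$. So a general fiber has $d_{n,r,s}$ points, by the previous paragraph and Lemma \ref{unique}. Proposition \ref{standard}(2) gives $\deg X_S\le d_{n,r,s}=\Phi(n,r,s)$.
\end{proof}

This completes the proof of Theorem \ref{main} for $s\le n$.

\section{More than $n$ entries}\label{many}

For $s>n$ there is no scattered set to compare with, and we bound the degree by counting tableaux. The argument is valid for all $s<k^2$. Assume $r\ge1$.

\subsection{Standard facts on multidegrees}
A {\it slice of type} $\beta\in\BN^n$ is a product $\Lambda=\Lambda_1\times\dots\times\Lambda_n\subset Mat_n$, where $\Lambda_i$ is an affine subspace of dimension $\beta_i$ in the space of $i$-th rows. Let $X\subset Mat_n$ be irreducible of codimension $|\beta|=\sum\beta_i$. A general slice of type $\beta$ meets $X$ in finitely many points, all lying in any dense open subset of $X$ fixed in advance. Let $\deg_\beta X$ be their number, and set it to zero if some $\beta_i>n$.

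Any slice of type $\beta$ that meets $X$ in a finite set does so in at most $\deg_\beta X$ points. This is Proposition \ref{standard}(2) for the variety of pairs $(x,\Lambda)$ with $x\in X\cap\Lambda$, which is irreducible and has the same dimension as the smooth variety of slices.

The next two lemmas are classical. The first is due to van der Waerden \cite{vdW}, and the second is a form of Giambelli's formula. Both use Kleiman's theorem \cite{Kl}: general translates of subvarieties of a complex homogeneous space meet properly, and transversally at their smooth points.

\begin{lemma}\label{sum}
If $X$ is invariant under rescaling each row, and no row vanishes identically on $X$, then $\deg X=\sum_\beta\deg_\beta X$.
\end{lemma}

\begin{proof}
Let $Y\subset(\BP^{n-1})^n$ be the image of $X$, and let $h_i$ be the hyperplane classes. If all $\beta_i<n$, Kleiman's theorem gives $\deg_\beta X=\int_Y\prod h_i^{n-1-\beta_i}$. If some $\beta_i=n$, then $X\cap\Lambda$ is a finite set of matrices with nonzero $i$-th row and is invariant under rescaling that row, so it is empty.

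The bundle of lines in $F=\bigoplus\mathcal O_Y(-h_i)$ maps birationally onto $\BP X$, and the hyperplane bundle pulls back to its $\mathcal O(1)$. By the definition of Chern classes \cite[\S\S3.1--3.2]{Fu},
\[
\deg X=\int_Yc(F)^{-1}=\int_Y\prod_i(1+h_i+h_i^2+\cdots).\qedhere
\]
\end{proof}

For $\alpha\in\BN^n$ with $|\alpha|=k^2$, let $K_\alpha$ be the number of semistandard tableaux of shape $k\times k$ in which $i$ occurs $\alpha_i$ times. Semistandard means that the rows increase weakly and the columns increase strictly.

\begin{lemma}\label{kostka}
$\deg_\alpha\hs_r=K_\alpha$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a general slice of type $\alpha$. The set $\hs_r\cap\Lambda$ is finite and consists of matrices of rank exactly $r$. If an $r$-dimensional subspace $W\subset\BC^n$ meets every $\Lambda_i$, then $\prod(W\cap\Lambda_i)$ is an affine space inside this finite set. So it is a single matrix, whose row space is $W$. It therefore suffices to count these $W$. If some $\alpha_i>k$, there are none, since $W\cap\Lambda_i$ would have positive dimension, and $K_\alpha=0$ as well.

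Otherwise $\Lambda_i$ spans a linear space of dimension $\alpha_i+1$. The $W$ meeting $\Lambda_i$ lie in, and contain a dense open subset of, a special Schubert variety of codimension $k-\alpha_i$ in $G(r,n)$. By Kleiman's theorem and Pieri's rule \cite[\S14.7]{Fu}, our count is the number of semistandard tableaux with $r$ rows and $k$ columns in which $i$ occurs $k-\alpha_i$ times. Replacing each column by its complement in $\{1,\dots,n\}$, and reversing the order of the columns, is a bijection onto the tableaux counted by $K_\alpha$.
\end{proof}

\subsection{A bound in terms of rows}

\begin{proposition}\label{rows}
Let $X_S$ be a component, and let $S$ have $\mu_i$ entries in row $i$. Then $\deg X_S\le\sum_{|\beta|=u}K_{\beta+\mu}$.
\end{proposition}

\begin{proof}
Suppose $\deg_\beta X_S>0$, and let $\Lambda$ be a general slice of type $\beta$. The variety $X_S$ is invariant under translation by $L^S$, and $X_S\cap\Lambda$ is finite and nonempty. So no nonzero vector of $L^S$ is parallel to $\Lambda$, and $\Lambda+L^S$ is a slice of type $\beta+\mu$. Its points on $\hs_r$ correspond bijectively to the decompositions of the points of $X_S\cap\Lambda$. Hence
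\[
e_S\deg_\beta X_S\le\deg_{\beta+\mu}\hs_r=K_{\beta+\mu}.
\]
Sum over $\beta$ and apply Lemma \ref{sum}.
\end{proof}

When no two entries of $S$ share a column, the same Schubert number occurs in \cite[Thm.~4.7]{Al} as the exact value of $e_S\deg X_S$.

\subsection{Counting tableaux}
A tableau $T$ of shape $k\times k$ is {\it standard} if it is semistandard with entries $1,\dots,k^2$, each used once. An entry $t$ is a {\it descent} if $t+1$ lies in a lower row, and $\des T$ is the number of descents. For any integer $n$, put
\[
N(n,u)=\sum_{T\ \mathrm{standard}}\binom{n-1-\des T+u}{u}.
\]

\begin{lemma}\label{count}
If $\mu\in\BN^n$ and $|\mu|=s$, then $\sum_{|\beta|=u}K_{\beta+\mu}\le N(n,u)$, with equality when $s=0$.
\end{lemma}

\begin{proof}
In a semistandard tableau, number the $1$'s from left to right, then the $2$'s, and so on. This shows that $K_\alpha$ is the number of standard $T$ each of whose descents is a partial sum $\alpha_1+\dots+\alpha_j$ with $j<n$ \cite[Thm.~7.19.7]{St}. Fix $T$. We bound the number of $\beta$ for which $\alpha=\beta+\mu$ has this property.

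Write $\beta$ as a word with $u$ stars and $n-1$ bars, with $\beta_i$ stars in the $i$-th compartment. Read the word from the left, keeping a counter that starts at $\mu_1$, goes up by $1$ at each star, and goes up by $\mu_{j+1}$ at the $j$-th bar. Just before the $j$-th bar the counter shows $\alpha_1+\dots+\alpha_j$. So it shows each descent $t$ just before some bar. The letter read right after it first shows $t$ must be a bar, since a star would move it past $t$ for good.

Delete these $\des T$ bars. The original word can be recovered by running the counter and inserting a bar whenever it first shows a descent. So there are at most as many $\beta$ as there are words with $u$ stars and $n-1-\des T$ bars, namely $\binom{n-1-\des T+u}{u}$. When $s=0$, the counter just counts stars and passes through every descent, so all these words occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3) for all $s$]
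By Lemma \ref{count}, for $n\ge1$ the number $N(n,k^2)$ counts the semistandard $k\times k$ tableaux with entries at most $n$. For $n>k$ this is $d_{n,n-k}$, by Lemmas \ref{sum} and \ref{kostka}. It is $1$ for $n=k$, and $N(n,k^2)=0$ for all integers $n<k$. Thus $N(n,k^2)=d_{n,n-k}$ for every integer $n$.

Pascal's rule gives $N(n,j)-N(n-1,j)=N(n,j-1)$ for $j\ge1$. Applying it $s$ times, we obtain
\begin{equation}\label{positive}
\Phi(n,r,s)=N(n,u).
\end{equation}
The bound now follows from Proposition \ref{rows} and Lemma \ref{count}.
\end{proof}

\begin{remark}
The constant $(k^2)!B(k)^2/B(2k)$ in Theorem \ref{main}(2) is the number of standard $k\times k$ tableaux. An explanation of this coincidence is requested in \cite[\S1.6]{GHIL}. Formula \eqref{positive} provides a combinatorial one: the degree is a sum over these tableaux, and $p(n)$ is the average of the summands.
\end{remark}

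\section{An example}\label{example}

\subsection{Case $r=n-2$, $s=3$}
We recover the description of the hypersurface $\hR[n,n-2,3]$, $n\ge3$, given in \cite[\S3.4]{GHIL}. Let $\Delta^I_J$ be the minor obtained by deleting the rows in $I$ and the columns in $J$.

The two standard $2\times2$ tableaux have one and two descents. So for $S=\{x^1_1,x^2_2,x^3_3\}$ the hypersurface $X_S$ has degree $(n-1)+(n-2)=2n-3$. Consider
\[
P=\Delta^3_2\Delta^{12}_{13}-\Delta^2_3\Delta^{13}_{12}.
\]
The only entry of $S$ occurring in these minors is $x^1_1$, and it cancels. Since $P$ vanishes on $\hs_{n-2}$, it vanishes on $X_S$. It is nonzero on the permutation matrix of the cycle $(1\,2\,3)$, and it has degree $2n-3$. So $P$ is the equation of $X_S$.

For any $S$ of size three, $X_S$ is a hypersurface exactly when the matrices $a_ib_j^T$, $x^i_j\in S$, from the proof of Lemma \ref{unique} are independent for general $M$. They define three distinct points of the quadric $\BP^1\times\BP^1\subset\BP^3$, and such points are collinear only along a ruling. Thus $X_S$ is a hypersurface unless $S$ lies in a single row or column. In the remaining non-scattered cases, $S$ is covered by one row $i$ and one column $j$. Then the irreducible polynomial $\Delta^i_j$ vanishes on $X_S$ and is its equation.

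\end{document}
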